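\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dis}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zv}{\mathbf{z}}

\title[Parallelograms and the shape of a S\'os permutation]{Inscribed parallelograms and the Schensted shape of a S\'os permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liechty and Petersen proved that the Schensted shape of the fractional parts of $\alpha,2\alpha,\ldots,n\alpha$ has a boundary that stays within distance $8$ of an explicit piecewise linear curve with two slopes. We give a short proof of this theorem and of their estimates for the rows and columns. Each point of the curve records the side lengths of a parallelogram inscribed in a square, and the lattice points of such a parallelogram locate a point on the boundary of the shape. The proof also lowers the constant $8$ to $2$, which is best possible.
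\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,1)$ be irrational, and write $f(i)$ for the fractional part of $i\alpha$. The permutation $w(n,\alpha)$ that sorts the list $(f(1),\ldots,f(n))$ is called a \emph{S\'os permutation}, after the work of S\'os on the Three Gaps Theorem \cite{Sos,BKPT}. Liechty and Petersen \cite{LP} determined its Schensted shape up to a bounded error. Our goal is a simpler proof of their result. It uses only Greene's theorem and the first properties of continued fractions.

\subsection{The shape of a permutation}

Let $P$ be a finite set of points in the plane, no two of which share a coordinate. A \emph{chain} is a subset of $P$ that rises from left to right, and an \emph{antichain} is one that falls. The heights of the points, read from left to right, form a sequence. The partition $\lam=(\lam_1,\lam_2,\ldots)$ that Schensted insertion \cite{Schensted} assigns to this sequence is the \emph{shape} of $P$. We pad $\lam$ with zeros and write $\lam'$ for its conjugate. A permutation and its inverse have the same shape, so the shape of $w(n,\alpha)$ is that of $\{(i,f(i)):1\le i\le n\}$.

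\begin{thm}[Greene \cite{Greene}]\label{thm:greene}
The largest size of a union of $k$ chains in $P$ is $\lam_1+\cdots+\lam_k$. The largest size of a union of $k$ antichains is $\lam'_1+\cdots+\lam'_k$.
\end{thm}

We draw $\lam$ as the region $A_\lam=\bigcup_{\lam_k>0}[0,\lam_k]\times[k-1,k]$, and let $\partial A_\lam$ be the part of its boundary off the coordinate axes. Adding the rays $[\lam_1,\infty)\times\{0\}$ and $\{0\}\times[\lam_1',\infty)$ to $\partial A_\lam$ gives an infinite staircase path, which we call the \emph{rim} of $\lam$. With the convention $\lam_0=\infty$, a pair $(m,k)$ of nonnegative integers lies on the rim exactly when
\begin{equation}\label{eq:rim}
\lam_{k+1}\le m\le\lam_k.
\end{equation}

\subsection{Rows, columns, and the two slopes}

Let $\alpha=[0;a_1,a_2,\ldots]$ have convergents $p_i/q_i$, and put $\delta_i=|\alpha-p_i/q_i|$. The numbers $\delta_i$ are irrational, decrease to $0$ from $\delta_0=\alpha$, and satisfy $q_i^2\delta_i<1$; see \cite[Chapter X]{HW}. Fix an integer $n>1/\alpha$. There is then a unique $r\ge0$ with
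\[
n\delta_r>1>n\delta_{r+1}.
\]
Of the two indices $r$ and $r+1$, call the even one $e$ and the odd one $o$. (In \cite{LP} they are called $2h+*$ and $2h+1$.) Define
\[
\ell_j(t)=q_j(1+n\delta_j)-2q_j^2\delta_j\,t \qquad (j=e,o),
\]
and define the two positive numbers
\begin{equation}\label{eq:corner}
x_0=\frac{1-n\delta_o}{q_e(\delta_e-\delta_o)},\qquad
y_0=\frac{1-n\delta_e}{q_o(\delta_o-\delta_e)}.
\end{equation}
We will see that the lines $y=\ell_e(x)$ and $x=\ell_o(y)$ cross at $(x_0,y_0)$. Let $L(n,\alpha;x)$, for $0\le x\le\ell_o(0)$, be the decreasing function whose graph consists of the two segments
\[
\{(x,\ell_e(x)):0\le x\le x_0\}\quad\text{and}\quad\{(\ell_o(y),y):0\le y\le y_0\}.
\]

Boyd and Steele \cite{BS} showed that $\lam_1$ and $\lam_1'$ are within $2$ of $\ell_o(0)$ and $\ell_e(0)$, respectively. The main result of \cite{LP} extends this to the whole shape. It has two parts, which we prove in the following stronger form.

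\begin{thm}[Rows and columns]\label{thm:rows}
Let $\alpha\in(0,1)$ be irrational, let $n>1/\alpha$, and let $\lam$ be the shape of $w(n,\alpha)$. For integers $k$ we have
\begin{align*}
-1&<\lam_k-\ell_o(k)<1+2q_o^2\delta_o<3 &&\text{if } 1\le k\le y_0,\\
-1&<\lam'_k-\ell_e(k)<1+2q_e^2\delta_e<3 &&\text{if } 1\le k\le x_0.
\end{align*}
\end{thm}

\begin{thm}[Two Slope Theorem]\label{thm:main}
Under the same hypotheses,
\[
\dis\big((x,L(n,\alpha;x)),\,\partial A_\lam\big)<2\qquad\text{for all } 0\le x\le\ell_o(0).
\]
\end{thm}

Theorem 5 of \cite{LP} bounds the absolute errors in Theorem \ref{thm:rows} by $4+2q_j^2\delta_j$, for $k\le y_0-1$ and $k\le x_0-1$ respectively. Theorem 6 of \cite{LP} is Theorem \ref{thm:main} with $8$ in place of $2$. Both also assume $n>1/(1-\alpha)$. Remark 2 of that paper suggests, on numerical evidence, a bound of less than $2$. Theorem \ref{thm:main} confirms this for the distance, and Remark \ref{rem:sharp} shows that no smaller constant works.

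\begin{remark}
In the arXiv version of \cite[Theorem 5]{LP}, the formulas for $x_0$ and $y_0$ have the opposite sign to \eqref{eq:corner}, which makes both numbers negative. This is a misprint. The point used there is the crossing point of the two lines, and its computation in \cite[Section 3.5]{LP} agrees with \eqref{eq:corner}.
\end{remark}

\subsection{Earlier methods}

The proof in \cite{LP}, which is the only earlier one we know of, starts with rational $\alpha$. It uses a slow Euclidean algorithm to classify the indecomposable monotone lattice vectors and to compute the longest monotone walk to each lattice point. It then sorts lattice bases into four cases, and builds a union of $k$ chains whose size is within $3$ of an upper bound. Row lengths are estimated by taking differences, and irrational $\alpha$ is reached by a limit.

We keep three ideas from \cite{LP}: the points form a piece of a lattice, lines parallel to a convergent vector are antichains, and translates of a single path serve as chains. The new step is to read the chains and the antichains off one inscribed parallelogram. The two families are then \emph{orthogonal} in the sense of Frank \cite{Frank} (see also the survey \cite{BF}). This makes both of them exactly optimal, so their sizes never have to be estimated. At the two ends of the curve we need the lower bound of Boyd and Steele, which we reprove in a few lines by their method of rounding the solution of a linear program.

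\subsection{Plan of the paper}

Section \ref{sec:par} shows how an inscribed parallelogram locates a point of the rim. Section \ref{sec:sos} obtains the parallelograms from the convergents of $\alpha$ and proves both theorems. Section \ref{sec:further} comments on extensions.

\section{Chains and antichains in a lattice}\label{sec:par}

\subsection{Orthogonal families}

The first lemma is a standard consequence of Greene's theorem.

\begin{lem}[Orthogonal families]\label{lem:orth}
Suppose that $k$ disjoint chains and $m$ disjoint antichains together cover $P$, and that each of the chains meets each of the antichains. Then $(m,k)$ lies on the rim of the shape $\lam$ of $P$.
\end{lem}

\begin{proof}
The union of the chains and the union of the antichains cover $P$ and have $km$ points in common. By Theorem \ref{thm:greene},
\[
(\lam_1+\cdots+\lam_k)+(\lam'_1+\cdots+\lam'_m)\ge |P|+km.
\]
The left side equals $|P|+b-b'$, where $b\le km$ counts the boxes of $\lam$ lying in both the first $k$ rows and the first $m$ columns, and $b'$ counts those lying in neither. So $b=km$ and $b'=0$, which is \eqref{eq:rim}.
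\end{proof}

\subsection{Inscribed parallelograms}

Let $\uv$ and $\vv=(v_1,-v_2)$ be linearly independent vectors with $v_1,v_2>0$. Let $a$ be a positive integer such that $\uv$ and $\uv+a\vv$ have nonnegative coordinates. The same then holds for $\uv+\theta\vv$ whenever $0\le\theta\le a$. Let $\Lambda$ be a translate of $\Z\uv+\Z\vv$, and let $P=\Lambda\cap[0,n]^2$. We assume that $P$ avoids the boundary of the square and that no two of its points share a coordinate.

\begin{lem}[Parallelogram lemma]\label{lem:par}
Suppose that
\begin{equation}\label{eq:inscribed}
(n,n)=\kappa\,(v_1,v_2)+\ell\,(\uv+\theta\vv)
\end{equation}
for real numbers $\kappa\ge0$, $\ell>0$ and $0\le\theta\le a$, and that $\kappa$ or $\theta$ is an integer. Then the rim of the shape of $P$ contains an integer point $(m,k)$ with $|m-\ell|<1$ and $|k-\kappa|<1$.
\end{lem}

Equation \eqref{eq:inscribed} says that a parallelogram with sides $\kappa\vv$ and $\ell(\uv+\theta\vv)$ can be inscribed in the square. Extending its two pairs of opposite sides gives two strips. We cut one strip into chains and the other into antichains, as in Figure \ref{fig:par}.

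\begin{proof}
Put $\dv=(d_1,d_2)=\uv+\theta\vv$, and give the plane coordinates $(s,t)$ by writing each point as
\[
(0,\kappa v_2)+s\vv+t\dv=\big(sv_1+td_1,\ (\kappa-s)v_2+td_2\big).
\]
Let $S$ be the strip $0\le s<\kappa$ and let $T$ be the strip $0\le t<\ell$.

\emph{The strips.} We have $d_i\ge0$ and $\kappa v_i+\ell d_i=n$ for $i=1,2$. Hence $S\cap T\subseteq[0,n]^2$. Now take a point outside $S\cup T$. One of the numbers $s$ and $\kappa-s$ is at most $0$, and the other is at least $\kappa$. So the point has a Cartesian coordinate that is at most $0$ if $t<0$, and one that is at least $n$ if $t\ge\ell$. In neither case is it in $P$. Thus
\begin{equation}\label{eq:strips}
\Lambda\cap S\cap T\subseteq P\subseteq S\cup T.
\end{equation}

\emph{The antichains.} Adding $\vv$ to a point changes $(s,t)$ by $(1,0)$, and adding $\uv$ changes it by $(-\theta,1)$. So $\Lambda$ lies on lines $t=\text{const}$, which we call \emph{levels}, spaced one unit apart in $t$. On each level its points are spaced one unit apart in $s$. The strip $T$ contains $m$ levels, where $|m-\ell|<1$. They are parallel to $\vv$, so they cut $P\cap T$ into $m$ disjoint antichains.

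\emph{The chains.} For an integer $c$, let $C_c$ be the set of points of $\Lambda$ with $\lfloor s\rfloor=c$. It has exactly one point on each level. The step from one of its points to the one on the next level is $\uv+b\vv$ for some integer $b$. This step changes $s$ by $b-\theta$, so $|b-\theta|<1$, and therefore $0\le b\le a$. Every step thus has nonnegative coordinates, and $C_c\cap P$ is a chain.

Each level has the same number $k$ of lattice points in $S$, and $|k-\kappa|<1$. Indeed, if $\kappa$ is an integer then $k=\kappa$, and if $\theta$ is an integer then all levels carry the same values of $s$. It follows that $\Lambda\cap S=C_0\cup\cdots\cup C_{k-1}$, which cuts $P\cap S$ into $k$ disjoint chains.

Each of $C_0,\ldots,C_{k-1}$ meets each level of $T$ at a point of $\Lambda\cap S\cap T$. By \eqref{eq:strips}, this point is in $P$, and the chains and antichains together cover $P$. Now apply Lemma \ref{lem:orth}.
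\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.22]
\fill[gray!20] (0,15.44)--(6,0)--(30,14.56)--(24,30)--cycle;
\draw (0,0) rectangle (30,30);
\draw[blue,thick] (0.5,12.43)--(15.5,18.82)--(18.5,26.10)--(23.5,28.23);
\draw[blue,thick] (2.5,7.28)--(17.5,13.68)--(20.5,20.95)--(25.5,23.09);
\draw[blue,thick] (4.5,2.13)--(19.5,8.53)--(22.5,15.81)--(27.5,17.94);
\draw[red,thick,dashed] (1.5,24.85)--(9.5,4.26);
\draw[red,thick,dashed] (6.5,26.98)--(16.5,1.25);
\draw[red,thick,dashed] (11.5,29.12)--(21.5,3.38);
\draw[red,thick,dashed] (18.5,26.10)--(28.5,0.37);
\draw[red,thick,dashed] (23.5,28.23)--(29.5,12.79);
\foreach \i in {1,...,30}{
  \fill ({\i-0.5},{30*mod(0.41421*\i,1)}) circle (0.3);
}
\end{tikzpicture}
\caption{The points $(i-\frac12,nf(i))$ for $\alpha=\sqrt2-1$ and $n=30$. The shaded parallelogram has $\kappa=3$ and $\ell\approx5.09$. Its three chains (solid) and five antichains (dashed) show that $\lam_4\le5\le\lam_3$.}
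\label{fig:par}
\end{figure}

\section{The shape of $w(n,\alpha)$}\label{sec:sos}

From now on $\lam$ is the shape of $w(n,\alpha)$.

\subsection{Parallelograms from convergents}

Set $p_{-1}=1$ and $q_{-1}=0$. We recall from \cite[Chapter X]{HW} that $q_i\alpha-p_i$ has sign $(-1)^i$, and that for $i\ge0$,
\[
(p_{i+1},q_{i+1})=(p_{i-1},q_{i-1})+a_{i+1}(p_i,q_i),\qquad p_iq_{i-1}-p_{i-1}q_i=\pm1.
\]
Define $\cv_i=(q_i,\,n|q_i\alpha-p_i|)$. The vector $\cv_{-1}$ is vertical, and $\cv_i$ has slope $n\delta_i$ for $i\ge0$. So $\cv_i$ is steeper than $(n,n)$ when $i\le r$ and flatter when $i>r$. The numbers in \eqref{eq:corner} are the solution of
\begin{equation}\label{eq:diag}
(n,n)=x_0\cv_e+y_0\cv_o.
\end{equation}

\begin{prop}[Points on the rim]\label{prp:rim}
We have $\ell_o(y_0)=x_0$, and the following hold.
\begin{enumerate}
\item[(a)] If $y\in[0,y_0]$ is an integer or equals $y_0$, then the rim of $\lam$ contains an integer point $(m,k)$ with $|m-\ell_o(y)|<1$ and $|k-y|<1$.
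\item[(b)] $\lam_1>\ell_o(0)-2$.
\end{enumerate}
These statements remain true with $(\lam,o,x_0,y_0)$ replaced by $(\lam',e,y_0,x_0)$.
\end{prop}

\begin{proof}
Let $\Lambda=\{(i-\tfrac12,\,n(i\alpha-p)):i,p\in\Z\}$, a translate of a lattice of covolume $n$. Then $P=\Lambda\cap[0,n]^2$ consists of the points $(i-\frac12,nf(i))$ for $1\le i\le n$. It has shape $\lam$, it avoids the boundary of the square, and no two of its points share a coordinate. Put
\[
\uv=\cv_{o-1},\qquad \vv=(v_1,-v_2)=(q_o,-nq_o\delta_o),\qquad a=a_{o+1}.
\]
By the facts just recalled, $\uv$ and $\vv$ form a basis of the lattice and $\uv+a\vv=\cv_{o+1}$. So we are in the setting of Lemma \ref{lem:par}, with $(v_1,v_2)=\cv_o$.

Let $\zv(y)=(n,n)-y\cv_o$, and consider the cone spanned by $\cv_{o-1}$ and $\cv_{o+1}$. It contains $\zv(0)$ because $o-1\le r<o+1$. It contains $\zv(y_0)=x_0\cv_e$ because $e=o\pm1$. By convexity, for each $y\in[0,y_0]$ there are $A,B\ge0$ with
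\begin{equation}\label{eq:cone}
\zv(y)=A\cv_{o-1}+B\cv_{o+1}.
\end{equation}
The linear form $\phi(z_1,z_2)=(v_2z_1+v_1z_2)/n$ vanishes on $\vv$. It equals $1$ on $\uv$, since a basis spans a parallelogram of area $n$. Hence $\phi(\cv_{o\pm1})=1$, and
\[
A+B=\phi(\zv(y))=v_1+v_2-\frac{2v_1v_2}{n}\,y=\ell_o(y).
\]
In particular $\ell_o(y_0)=x_0$, and so $\ell_o>0$ on $[0,y_0]$.

Equation \eqref{eq:cone} is now \eqref{eq:inscribed} with $\kappa=y$, $\ell=\ell_o(y)$ and $\theta=aB/(A+B)$. When $y=y_0$, one of $A$ and $B$ is zero, so $\theta$ is an integer. Lemma \ref{lem:par} gives (a).

For (b), take $y=0$ in \eqref{eq:cone}. Start at $(-\frac12,0)\in\Lambda$, and make $\lfloor A\rfloor$ steps $\cv_{o-1}$ followed by $\lfloor B\rfloor$ steps $\cv_{o+1}$. Each step goes up and moves at least one unit to the right, and the total displacement is at most $n$ in each coordinate. The points reached therefore form a chain in $P$ of size $\lfloor A\rfloor+\lfloor B\rfloor>\ell_o(0)-2$.

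For the last assertion, use $\Lambda=\{(i-\frac12,\,n(p-i\alpha)):i,p\in\Z\}$ instead. This turns $P$ upside down, so its shape becomes $\lam'$ by Theorem \ref{thm:greene}. Now $\cv_{e\pm1}$ and $(q_e,-nq_e\delta_e)$ are lattice vectors, and the same argument applies with $e$ and $o$ exchanged. The only new feature is that $\cv_{e-1}=(0,n)$ is vertical when $e=0$. In that case $(n,n)=A\cv_{-1}+B\cv_1$ forces $B>0$ and then $A<1$, so the walk in (b) makes no vertical step.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
Let $1\le k\le y_0$. Proposition \ref{prp:rim}(a), applied at $y=k$ and at $y=k-1$, gives points $(m,k)$ and $(m',k-1)$ of the rim. By \eqref{eq:rim},
\[
\ell_o(k)-1<m\le\lam_k\le m'<\ell_o(k-1)+1=\ell_o(k)+1+2q_o^2\delta_o.
\]
The columns are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
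Let $(x,y)$ be on the graph of $L$. By the symmetry in Proposition \ref{prp:rim}, we may assume that $x=\ell_o(y)$ with $0\le y\le y_0$. Apply part (a) at $\lfloor y\rfloor$ and at $\min(\lceil y\rceil,y_0)$. We obtain two points of the rim with heights in $[\lfloor y\rfloor,\lceil y\rceil]$. Since $\ell_o$ is decreasing, the first has abscissa greater than $x-1$ and the second has abscissa less than $x+1$. The rim is a monotone path, so between these two points it passes through a point $(X,Y)$ with
\[
|X-x|<1\quad\text{and}\quad|Y-y|<1.
\]
If $(X,Y)\in\partial A_\lam$, the distance is less than $\sqrt2$. If $(X,Y)$ is on the horizontal ray of the rim, then $y<1$ and $x>\lam_1-1$, while $x\le\ell_o(0)<\lam_1+2$ by part (b). So $(x,y)$ is at distance less than $2$ from the point $(\lam_1,y)$ at the end of the first row. If $(X,Y)$ is on the vertical ray, the same argument applies to the first column, using $y\le\ell_e(0)<\lam_1'+2$.
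\end{proof}

\begin{remark}\label{rem:sharp}
The constant $2$ cannot be lowered. Let $N\ge3$ and $n=2N-2$, and let $\alpha$ decrease to $1/N$ through irrational values. Eventually $p_1/q_1=1/(N-1)$, $p_2/q_2=1/N$ and $o=1$, so $\ell_o(0)\to N+1-2/N$. The list $(f(1),\ldots,f(n))$ is eventually ordered like
\[
1,2,\ldots,N-1,0,1,\ldots,N-2,
\]
with the later of two equal entries counted as larger. Hence $\lam_1=N-1$. The distance from the endpoint $(\ell_o(0),0)$ to $\partial A_\lam$ thus tends to $2-2/N$.
\end{remark}

\section{Further directions}\label{sec:further}

\begin{itemize}
\item Lemma \ref{lem:par} allows any translate of the lattice, and only Proposition \ref{prp:rim}(b) uses its position. So Theorem \ref{thm:rows} holds with the same constants for the fractional parts of $i\alpha+\beta$, a variant raised in \cite{LP}. For these sequences the graph of $L$ also stays within $\sqrt2$ of the rim. (If some $i\alpha+\beta$ is an integer, first increase $\beta$ slightly.)
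\item Liechty and Petersen ask for the expected shape of a random S\'os permutation. We do not address that question here.
\end{itemize}

\end{document}
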